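\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{conjecture}[teo]{Conjecture}
\newtheoremstyle{dico}{\baselineskip}{\topsep}{}{0pt}{}{.}{5pt plus 1pt minus 1pt}{}
\theoremstyle{dico}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Shimura varieties attached to Galois covers]{The sharp growth rate of the Shimura varieties attached to Galois covers}
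\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G35, 14H37. Secondary: 14H40, 20C15}

\begin{abstract}
The Jacobians of a $d$-dimensional family of Galois covers of genus $g$ lie in a Shimura variety defined by the group action. Let $N$ be its dimension. The families with $N=d>0$ give counter-examples in low genus to the Coleman-Oort conjecture, and Conti, Ghigi and Pignatelli proved that there are none with $8\le g\le100$. We determine how small $N$ can be in large genus: it is at least $(1-o(1))g/24$ if $d=1$ and at least $(1-o(1))(d-1)g/8$ if $d\geq2$. If $d=0$ it is at least $(1-o(1))g/168$, except for two explicit classes of quotients of Fermat curves, for which $N=0$. The constant is optimal for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{say}
We work over $\C$. Let $j\colon\mg\to\ag$ be the Torelli map, from the moduli space of curves of genus $g\ge2$ to that of principally polarized abelian varieties. A subvariety of $\ag$ is \emph{generically contained} in $j(\mg)$ if it meets $j(\mg)$ and lies in its closure. Our subject originates in the following problem, surveyed in \cite{MO}.
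\end{say}

\begin{conjecture}[Coleman-Oort]
If $g$ is large enough, every Shimura subvariety of $\ag$ generically contained in $j(\mg)$ is a point.
\end{conjecture}

\begin{say}
Let a finite group $G$ act faithfully on a curve $C$ of genus $g$, with quotient of genus $g'$ and $r$ branch points. The deformations of the cover $C\to C/G$ form a family of dimension $d=3g'-3+r$. Their Jacobians lie in the Shimura subvariety $\mathsf Z\subset\ag$ that parametrizes the deformations of $JC$ with its $G$-action. The dimension of $\mathsf Z$ is
\[
N=\dim\bigl(S^2H^0(C,K_C)\bigr)^G ,
\]
see \cite{FGP,FPP}. Hence $N\geq d$, and $\mathsf Z$ is generically contained in $j(\mg)$ as soon as
\begin{equation}\label{star}\tag{$\ast$}
N=d.
\end{equation}
For $d=0$ this is Streit's criterion for $JC$ to have complex multiplication \cite{Streit}. For $d>0$ the solutions were classified for cyclic covers of the line \cite{Moonen}, for one-dimensional families of abelian covers of the line \cite{MZ}, for $g\le 9$ \cite{FGP,FPP} and for $g'>0$ \cite{FGS}. A large computation then gave the following.
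\end{say}

\begin{teo}[Conti, Ghigi, Pignatelli \cite{CGP}]\label{known}
If $d>0$, $2\le g\le100$ and \eqref{star} holds, then the family is among those listed in \cite{FGP,FPP}. In particular $N\geq d+1$ whenever $d>0$ and $8\le g\le100$.
\end{teo}

In this paper we find, in large genus, the optimal replacement for the inequality $N\ge d+1$, and we remove the hypothesis $d>0$. In dimension zero some covers have to be set aside.

\begin{definition}\label{fermat}
A $G$-cover $C\to\PP^1$ with three branch points is of \emph{Fermat type} if one of the following holds.
\begin{enumerate}
\item[(F1)] There is an abelian subgroup $A\subset G$ such that $C\to C/A$ is again a cover of $\PP^1$ with three branch points.
\item[(F2)] Two of the three local monodromies have order $4$, and their squares are central in $G$.
\end{enumerate}
\end{definition}

Such a curve is dominated by a Fermat curve and has $N=0$ (Lemma \ref{Nzero}).

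\begin{teo}\label{main}
For every $\eps>0$ there is $g_\eps$ such that every Galois cover of genus $g\geq g_\eps$ that is not of Fermat type satisfies
\[
N\ \geq\ (1-\eps)\,g\cdot
\begin{cases}
1/168&\text{if }d=0,\\
1/24&\text{if }d=1,\\
(d-1)/8&\text{if }d\geq2.
\end{cases}
\]
For no value of $d$ can the constant be increased.
\end{teo}

The threshold $g_\eps$ does not depend on $d$, $g'$ or $G$. Since each constant is at least $d/24$, we get at once:

\begin{cor}
\begin{enumerate}
\item[a)] For every $\eps>0$, all but finitely many positive-dimensional families of Galois covers have codimension at least $(1/24-\eps)g$ in $\mathsf Z$. The constant $1/24$ is optimal.
\item[b)] For every $c\geq0$, only finitely many families not of Fermat type satisfy $N\le d+c$. In particular, in large genus \eqref{star} holds exactly for the covers of Fermat type.
\end{enumerate}
\end{cor}

\begin{say}
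A recent preprint of Chen \cite{Chen} gives a proof of the Coleman-Oort conjecture for $g\geq1000$, hence of $N\ge d+1$ for $d>0$ in that range. That statement does not estimate $N-d$ further and does not concern $d=0$, and we do not use it. Streit's criterion was studied for hyperelliptic curves by M\"uller and Pink \cite{MP} and for superelliptic curves by Obus and Shaska \cite{OS}.
\end{say}

\begin{say}
Our proof is by compactness and gives no value for $g_\eps$. Thus Theorem \ref{main} does not replace the computation behind Theorem \ref{known}. For $d>0$ it is natural to ask whether the inequality holds in every genus, with $g-1$ in place of $(1-\eps)g$. We have not been able to decide this. Corollary \ref{larged} proves it for $d\geq9$ up to a factor $1-4/(d-1)^2$.
\end{say}

\begin{say}
The number $N$ is an average over $G$, to which the identity contributes about $g^2/2|G|$. This remark is used in \cite{CGP} to exclude the groups $(\ZZ/2\ZZ)^k$, and it is our starting point. Together with the Hurwitz bounds on $|G|$ it predicts the constants in Theorem \ref{main}. However, two other contributions can be negative and of the same size. One comes from large stabilizers, the other from elements with many square roots. They are responsible for (F1) and (F2).

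To control them we let a sequence of Galois groups converge to an infinite group. Only elements with finitely many conjugates survive in the limit of the trace formula. If they form a subgroup of infinite index, the estimate follows from the Riemann-Hurwitz formula and a theorem of P.~M.~Neumann. Otherwise the limit is virtually abelian, and most of the work lies in this case. No computer calculation is involved.
\end{say}

\begin{say}
The paper is organized as follows. In \S\ref{sec-data} we fix the notation and rewrite the trace formula. In \S\ref{sec-limit} we pass to the limit, show that the constants are optimal and reduce to virtually abelian groups. In \S\ref{sec-tools} we collect the estimates for such groups. They are applied in \S\ref{sec-pos} and \S\ref{sec-rat}.
\end{say}

\section{Families of $G$-curves and the trace formula}\label{sec-data}

\begin{say}
Families of covers are described by group-theoretic data. We need these data for infinite groups as well. Set
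\[
\Gamma_{g',r}=\Bigl\langle \alpha_1,\beta_1,\dots,\alpha_{g'},\beta_{g'},\gamma_1,\dots,\gamma_r\ \Big|\ \prod_i[\alpha_i,\beta_i]\prod_i\gamma_i=1\Bigr\rangle .
\]
\end{say}

\begin{definition}
A \emph{datum} $\Delta=(G,\theta)$ consists of a group $G$ and an epimorphism $\theta\colon\Gamma_{g',r}\to G$ such that the orders $m_i\le\infty$ of the elements $x_i:=\theta(\gamma_i)$ satisfy $m_i\geq2$ and
\[
\mu:=2g'-2+\sum_i(1-1/m_i)>0 .
\]
Its \emph{signature} is $(m_1,\dots,m_r)$ and its \emph{dimension} is $d=3g'-3+r$. It is \emph{finite} if $G$ is finite.
\end{definition}

\begin{say}\label{areas}
Finite data correspond to families of Galois covers, of genus given by $2(g-1)=\mu|G|$. Braid moves permute the $x_i$ up to conjugacy, so we reorder them freely. We have
\[
\mu=\frac{d-1}2+\delta,\qquad\text{where}\quad\delta:=\frac{g'}2+\sum_i\Bigl(\frac12-\frac1{m_i}\Bigr)\geq0 .
\]
The least value $\mu_d$ of $\mu$ in dimension $d$ is
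\[
\mu_0=1/42,\qquad\mu_1=1/6,\qquad\mu_d=(d-1)/2\quad(d\geq2).
\]
It is attained only for $g'=0$ and the signatures $(2,3,7)$, $(2,2,2,3)$, $(2,\dots,2)$. The constant in Theorem \ref{main} is $\mu_d/4$. For $d\le1$ we shall use two more facts.
\begin{enumerate}
\item[(a)] If $\mu>\mu_d$, then $\mu\geq\frac32\mu_d$, since the next values are $1/24$ and $1/4$.
\item[(b)] If some $m_i=\infty$, then $\mu\geq3\mu_d$, since the least values are $1/6$ and $1/2$.
\end{enumerate}
\end{say}

\begin{lemma}\label{Nzero}
For a cover of Fermat type, $N=0$ and $C$ is dominated by a Fermat curve.
\end{lemma}
\begin{proof}
For a cover of $\PP^1$ with three branch points, a nontrivial irreducible representation $V$ occurs in $H^1(C,\C)=H^0(K_C)\oplus H^0(K_C)^*$ with multiplicity $\dim V-\sum_i\dim V^{x_i}$, by the Chevalley-Weil formula. If $N>0$, this number is at least $2$ for some non-symplectic $V$, or at least $4$ for some symplectic $V$. This is impossible for an abelian group, so $N=0$ in case (F1). Moreover every abelian cover of $\PP^1$ with three branch points is a quotient of a Fermat curve.

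In case (F2), with $x_1^2,x_2^2$ central involutions, the subgroup $A=\ip{x_1x_2,x_1^2,x_2^2}$ is abelian of index at most $2$. So $\dim V\le2$. If the multiplicity is $2$, then $x_1,x_2$ act on the plane $V$ as non-scalar maps with square $\pm1$ and no fixed vector. Their eigenvalues are therefore $\pm\sqrt{-1}$, and $V$ is symplectic. Hence $N=0$. If $A\neq G$, there is a coordinate $u$ on $C/A\cong\PP^1$ in which the branch points are $0,\infty$ and $\pm1$, the last two of order $2$. Thus $\C(C)\subset\C(\sqrt{u+1},\sqrt{u-1},u^{1/m})$ for some $m$. The substitution $2u=v^2+v^{-2}$ embeds this field in the Fermat field $\C(v^{1/m},(v^4+1)^{1/4m})$.
\end{proof}

\begin{say}\label{functions}
Let $G$ be any group and give $\ell^2(G)$ the counting measure. For $x\in G$ let $M(x)\le\infty$ be the number of conjugates of $x$. Let $\kappa_x$ be the orthogonal projection of the characteristic function of $\{x\}$ on the subspace of class functions. It is the uniform probability on the class of $x$ if $M(x)<\infty$, and it is $0$ otherwise. So $\ip{\kappa_x,\kappa_{x'}}$ is $1/M(x)$ if $x$ and $x'$ are conjugate, and $0$ if they are not. If $x$ has order $m$, set
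\begin{align*}
\phi_x&=\frac1m\sum_{j=1}^{m-1}\kappa_{x^j},&I_x&=\frac1{2m}\sum_{j=1}^{m-1}\cot\Bigl(\frac{\pi j}m\Bigr)\kappa_{x^j}&&\text{if }m<\infty,\\
\phi_x&=0,&I_x&=\sum_{j\neq0}\frac{\kappa_{x^j}}{2\pi j}&&\text{if }m=\infty.
\end{align*}
The elements with $M(x)<\infty$ form a normal subgroup $F$. Given a datum, let $q_i$ be the order of $x_i$ in $G/F$ and set
\[
\phi=\sum_i\phi_{x_i},\qquad I=\sum_iI_{x_i},\qquad\beta=\sum_i\Bigl(\frac1{q_i}-\frac1{m_i}\Bigr).
\]
\end{say}

\begin{lemma}\label{normI}
We have $12\nm{I_{x_i}}^2\le\bigl(\frac1{q_i}-\frac1{m_i}\bigr)\bigl(\frac1{q_i}-\frac2{m_i}\bigr)$ and $12\nm I^2\le\beta\min\{\beta,2\delta\}$.
\end{lemma}
\begin{proof}
Only the multiples $j$ of $q_i$ contribute to $I_{x_i}$. A projection does not increase norms, so $\nm{I_{x_i}}^2$ is at most the sum of the squares of their coefficients. The first inequality now follows from $\sum_{j=1}^{b-1}\cot^2(\pi j/b)=(b-1)(b-2)/3$ and $\sum_{j\geq1}j^{-2}=\pi^2/6$. The second follows from the first by the triangle and Cauchy-Schwarz inequalities.
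\end{proof}

\begin{prop}\label{trace}
For a finite datum let $s(x)=\#\{a\in G:a^2=x\}/|G|$. Then $N=g'+(g-1)Q/\mu$, where
\begin{equation}\label{Q}
Q:=\frac{\mu^2}4-\nm I^2+D,\qquad D:=\frac14\nm\phi^2-\frac12\ip{s,\phi}+\frac\mu2s(1).
\end{equation}
\end{prop}
\begin{proof}
Let $\chi$ be the character of $H^0(K_C)$ and let $f=\chi-1$. Since $\chi$ has mean $g'$,
\[
N=\frac1{2|G|}\sum_a\bigl(\chi(a)^2+\chi(a^2)\bigr)=g'+\frac1{2|G|}\sum_a\bigl(f(a)^2+f(a^2)\bigr).
\]
Eichler's formula \cite[V.2.9]{FK} says that $f(a)=-\sum(1-da(p))^{-1}$ for $a\ne1$, the sum being over the fixed points $p$ of $a$. Over the $i$-th branch point there are $|G|/m_i$ points. Each stabilizer is generated by a conjugate of $x_i$ rotating by $2\pi/m_i$, and all conjugates occur equally often. As $(1-e^{2\sqrt{-1}\vartheta})^{-1}=\frac12(1+\sqrt{-1}\cot\vartheta)$, we get
\[
f/|G|=\tfrac\mu2\kappa_1-\tfrac12\phi-\sqrt{-1}\,I .
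\]
Substitute this, take real parts, and use $\phi(1)=I(1)=0$ and $|G|/2=(g-1)/\mu$.
\end{proof}

\begin{cor}\label{larged}
If $d\geq9$, then in every genus $N\geq(1-\mu_d^{-2})\,\mu_d(g-1)/4$.
\end{cor}
\begin{proof}
We have $D\geq-\nm s^2/4\geq-1/4$. Since $\mu\ge4$, we also have $\beta\le\mu+2\le3\mu/2$, so $\nm I^2\le\mu\delta/4$. Hence $Q\geq(\mu\mu_d-1)/4$.
\end{proof}

\section{Passing to the limit}\label{sec-limit}

\begin{say}\label{limit}
We use the compactness of the space of marked groups (see e.g.\ \cite{CG}) in the following form. Let $\Delta_t=(G_t,\theta_t)$, $t\in\mathbb N$, be finite data with the same $g'$ and $r$ and with genus tending to infinity. Then $|G_t|\to\infty$. Passing to a subsequence, we may assume for every $\gamma\in\Gamma_{g',r}$ that the truth of $\theta_t(\gamma)=1$ is eventually independent of $t$ and that $s_t(\theta_t(\gamma))$ converges.

Let $G$ be the quotient of $\Gamma_{g',r}$ by the elements that are eventually killed. We obtain a datum $\Delta=(G,\theta)$, whose signature is the limit of those of the $\Delta_t$, and a function $s=\lim s_t$ on $G$. We call $\Delta$ the \emph{limit datum}, and we define $Q$ and $D$ for it by \eqref{Q}. If $G$ is finitely presented, then $G_t$ is a quotient of $G$ for large $t$. In particular $G$ is infinite.
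\end{say}

\begin{lemma}\label{conv}
$N(\Delta_t)/g(\Delta_t)\to Q/\mu$.
\end{lemma}
\begin{proof}
Each $x\in G$ has an image $x(t)\in G_t$, well defined for large $t$. If the class of $x$ is finite, its image eventually has the same size, consists of conjugates of $x(t)$ and is stable under conjugation by the generators. So it is the class of $x(t)$. If the class of $x$ is infinite, then $M(x(t))\to\infty$. Hence $\ip{\kappa_{x(t)},\kappa_{x'(t)}}\to\ip{\kappa_x,\kappa_{x'}}$ for all $x,x'$.

Suppose that $m_i=\infty$, and let $m$ be the order of $x_i(t)$. Then $\nm{\phi_{x_i(t)}}^2\le1/m\to0$, while $\nm{s_t}\le1$. Write $I_{x_i(t)}$ as a sum over $0<|j|<m/2$. Its $j$-th coefficient tends to $1/2\pi j$ and is bounded by $1/2\pi|j|$. So the terms with $|j|>J$ add up to a vector of norm $O(J^{-1/2})$, uniformly in $t$. It follows that $Q(\Delta_t)\to Q$, and Proposition \ref{trace} gives the claim.
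\end{proof}

The rest of the paper proves the following statement.

\begin{teo}\label{goal}
If no $\Delta_t$ is of Fermat type, then $Q\geq\mu\mu_d/4$.
\end{teo}

\begin{lemma}\label{easy}
The inequality $Q\geq\mu\mu_d/4$ holds in each of these cases:
\begin{enumerate}
\item[a)] $d\le1$ and $\mu=\mu_d$;
\item[b)] $\beta\le\mu$ and $D\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $x_i\in F$, its normal closure is finite by Dicman's lemma \cite[\S14.5]{Rob}. The quotient is finite too, because removing an entry from $(2,3,7)$ or $(2,2,2,3)$ leaves the signature of a finite group. This is impossible, as $G$ is infinite. Since the $m_i$ are prime, we get $\phi=I=0$ and $Q\geq\mu^2/4$.

b) Apply Lemma \ref{normI}. If $d\geq2$, then $Q\geq\mu^2/4-\mu\delta/6\geq\mu\mu_d/4$. If $d\le1$, then $Q\geq\mu^2/6$, which suffices by a) and \ref{areas}(a).
\end{proof}

\begin{prop}\label{infinite}
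If $F$ has infinite index in $G$, then $s=0$ and $Q\geq\mu\mu_d/4$.
\end{prop}
\begin{proof}
By the Frobenius-Schur theorem, $|G_t|s_t$ is a combination of the irreducible characters with coefficients $0,\pm1$. So $\nm{s_t}^2$ is at most the number of conjugacy classes of $G_t$ divided by $|G_t|$. Suppose that $s\neq0$, so that this ratio is bounded away from $0$. By P.~M.~Neumann's theorem \cite{Neu} there are then a constant $B$ and subgroups $H_t\subset G_t$ with $[G_t:H_t]\le B$ and $|[H_t,H_t]|\le B$. Each element of $H_t$ has at most $B^2$ conjugates in $G_t$. Thus $\theta$ maps the intersection of the finitely many subgroups of index at most $B$ in $\Gamma_{g',r}$ into $F$. This contradicts the hypothesis, so $s=0$ and $D\geq0$.

The infinite group $G/F$ is a quotient of $\Gamma_{g',r}$ in which $\gamma_i$ has order $q_i$. This forces $2g'-2+\sum(1-1/q_i)\geq0$, that is $\beta\le\mu$. Now apply Lemma \ref{easy}.
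\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{goal}]
Suppose that for some $\eps$ the inequality fails along a sequence of data, not of Fermat type, with $g\to\infty$. By Corollary \ref{larged} the dimensions are bounded. So we may fix $g'$ and $r$ and pass to a limit datum. Lemma \ref{conv} and Theorem \ref{goal} give a contradiction.

For the optimality let $G$ be a cocompact Fuchsian group with a signature of dimension $d$ and $\mu=\mu_d$. Choose a decreasing sequence of torsion-free normal subgroups of finite index with trivial intersection. The quotients are finite data with limit $G$. Centralizers of nontrivial elements of $G$ are cyclic, so $F=\{1\}$ and $\phi=I=s=0$. Therefore $N/g\to\mu_d/4$. By Lemma \ref{Nzero} these data are eventually not of Fermat type.
\end{proof}

\section{Virtually abelian limits}\label{sec-tools}

From now on no $\Delta_t$ is of Fermat type, $F$ has finite index in $G$, and $\mu>\mu_d$ if $d\le1$. In this section we express $Q$ in terms of $F$. Then we estimate the terms coming from monodromies of infinite order (\ref{cusps} and Lemma \ref{omega}) and from square roots (Lemmas \ref{invol} and \ref{few}).

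\begin{say}\label{structure}
The group $F$ is finitely generated and has finite conjugacy classes. So its centre $Z$ has finite index, its torsion elements form a finite subgroup $T\supset[F,F]$, and $L:=F/T$ is a nonzero lattice \cite[\S14.5]{Rob}. Fix a torsion-free characteristic subgroup $\Lambda$ of finite index in $Z$. It embeds in $L$. The finite group $P:=G/F$ acts faithfully on $L$, because an element centralizing $\Lambda$ lies in $F$.

Call $a\in G$ \emph{odd} if it acts on $L$ as $-1$. In that case $a^2$ lies in $T$ and depends only on $a\Lambda$. If $-1\in P$, let $p(x)$ be the proportion of odd cosets $a\Lambda$ with $a^2=x$. This is a $G$-invariant probability on $T$. If $-1\notin P$, set $p=0$.
\end{say}

\begin{lemma}\label{descent}
We have $s=p/|P|$. For large $t$, $G_t$ is the quotient of $G$ by a subgroup of $Z$.
\end{lemma}
\begin{proof}
As $G$ is finitely presented, $G_t=G/R_t$ for large $t$, and $R_t$ eventually misses any given nontrivial element. For $\xi\in\Lambda$ we have $(a\xi)^2=a^2\cdot(a^{-1}\xi a)\xi$. If $a$ is not odd, the endomorphism $\xi\mapsto(a^{-1}\xi a)\xi$ of $\Lambda$ has infinite image. Then the proportion of elements with a given square in the image of $a\Lambda$ in $G_t$ tends to $0$. Averaging over $G/\Lambda$ gives the first claim.

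If $a\notin F$, the commutators of $a$ with a fixed basis of $\Lambda$ are not all trivial, and they depend only on $aF$. If $a\in F\setminus Z$, some commutator of $a$ is a nontrivial element of $T$. So every normal subgroup of $G$ not contained in $Z$ meets a fixed finite set of nontrivial elements. Hence $R_t\subset Z$ for large $t$.
\end{proof}

\begin{say}\label{Y}
The subgroup $F$ defines a branched $P$-cover $Y$ of the base, of genus $g_Y$, and a datum with group $F$ on $Y$. Over the $i$-th branch point there are $|P|/q_i$ points of $Y$, with local monodromy conjugate in $G$ to $x_i^{q_i}$. Discard the trivial monodromies. Denote by $h_1,\dots,h_n$ those of infinite order and by $z_1,\dots,z_k$ the others, of orders $b_j\geq2$. Set
\[
\Phi=\sum_j\Bigl(1-\frac1{b_j}\Bigr),\qquad y=2\Phi-k,\qquad\alpha=|P|\mu=2g_Y-2+n+\Phi .
\]
Then $k/2\le\Phi$, $0\le y\le\Phi$ and $|P|\beta=n+\Phi$. The images $v_j\in L$ of the $h_j$ are nonzero, add up to $0$ and are permuted by $P$. If $g_Y=0$ they generate $L$. Hence $n\ne1$, and $n\geq2$ if $g_Y=0$. In particular $\alpha\geq\Phi$.

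By Lemma \ref{descent}, a subgroup of $G$ containing $Z$ defines the same cover of the base as its image in $G_t$, for large $t$. So $d\le3g_Y-3+n+k$. Moreover our assumption on the $\Delta_t$ has two consequences.
\begin{enumerate}
\item[(N1)] No abelian subgroup $A$ with $Z\subset A\subset F$ defines a cover of genus $0$ with exactly three nontrivial local monodromies.
\item[(N2)] If $d=0$, at most one of the $x_i$ has order $4$ and central square.
\end{enumerate}
\end{say}

\begin{say}\label{W}
\emph{From now on conjugacy, $M$, $\kappa_x$, $\phi_x$ and $I_x$ refer to the group $F$, unless otherwise stated.} Put
\[
\psi=\sum_j\phi_{z_j},\qquad I'=\sum_jI_{z_j},\qquad I''=\sum_jI_{h_j}.
\]
The group $P$ is transitive on the points of $Y$ over each branch point, so $\psi=|P|\phi$ and $I'+I''=|P|I$. The function $\psi\geq0$ has total mass $\Phi$. The function $I'$ is supported on $T$, and $I''$ outside $T$. Hence
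\begin{gather*}
W:=|P|^2Q=\frac{\alpha^2}4-\nm{I'}^2-\nm{I''}^2+E,\\
E:=|P|^2D=\frac14\nm\psi^2-\frac12\ip{p,\psi}+\frac\alpha2p(1).
\end{gather*}
Theorem \ref{goal} amounts to
\begin{equation}\label{target}
W\geq|P|\,\alpha\mu_d/4 .
\end{equation}
If $d\le1$, then by \ref{areas} it is enough to show
\begin{equation}\label{enough}
W\geq\alpha^2/6,\qquad\text{or}\qquad n>0\ \text{ and }\ W\geq\alpha^2/12 .
\end{equation}
If $d\geq2$, put $\lambda=|P|\delta$. Then \eqref{target} is equivalent to
\begin{equation}\label{slack}
\Sigma:=\frac{\alpha\lambda}4-\nm{I'}^2-\nm{I''}^2\geq-E .
\end{equation}
Lemma \ref{normI} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Ione}
12\nm{I'}^2\le\Phi y,\qquad\text{so}\qquad\frac{\Phi^2}4-\nm{I'}^2\geq\frac{\Phi(\Phi+k)}{12}.
\end{equation}
Finally, directly from the definition of $E$,
\begin{equation}\label{Ecrude}
E\geq-\tfrac14\nm p^2\geq-\tfrac14\max p\geq-\tfrac14,\qquad E\geq0\ \text{ if }k=0\text{ or }-1\notin P .
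\end{equation}
\end{say}

\begin{say}\label{cusps}
Conjugate elements of $F$ have the same image in $L$. So in
\begin{equation}\label{cross}
12\ip{I_{h_i},I_{h_{i'}}}=\frac6{\pi^2}\sum_{j\geq1,\ j'\neq0}\frac{\ip{\kappa_{h_i^j},\kappa_{h_{i'}^{j'}}}}{jj'}
\end{equation}
only the terms with $jv_i=j'v_{i'}$ survive. The sum is at most $1$, and it is at most $0$ unless $v_i$ and $v_{i'}$ are positively proportional. Let $S$ be the number of ordered pairs $(i,i')$ for which they are. Since $\sum v_j=0$, for $n>0$ we get
\begin{equation}\label{Itwo}
12\nm{I''}^2\le S\le(n-1)^2+1 .
\end{equation}
If $-1\in P$, then $n$ is even and $S\le n^2/2$. For $h\in F$ of infinite order put
\[
\omega(h):=12\nm{I_h}^2=\frac6{\pi^2}\sum_{j\geq1}\frac1{j^2M(h^j)}\le1 .
\]
\end{say}

\begin{lemma}\label{omega}
Let $h\in F\setminus Z$ have infinite order, and let $o\ge2$ be its order modulo $Z$. Then $\omega(h)\le5/8$.

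Suppose moreover that $F$ is generated by $h$ and one other element, and that $M(h)\geq3$. Let $K$ be the subgroup of index $2$ containing $h$ if there is one, and $K=F$ otherwise. Let $l$ be the order of $h$ modulo the centre of $K$. Then $l\geq2$, $l$ divides $o$, and
\begin{equation}\label{om}
\omega(h)\le\frac13+\frac1{6l^2}+\frac1{2o^2}-\frac6{\pi^2}\Bigl(\frac13-\frac1{M(h)}\Bigr)\le\frac12 .
\end{equation}
\end{lemma}
\begin{proof}
We have $M(h^j)=1$ if and only if $o\mid j$. So $\omega(h)\le\frac12+\frac1{2o^2}\le\frac58$. In the second situation at most one subgroup of index $2$ contains $h$. So $M(h^j)\le2$ if and only if $h^j$ centralizes $K$, that is $l\mid j$. Bound $1/M(h^j)$ accordingly by $1$, $\frac12$ or $\frac13$ for $j\geq2$, and keep the term $j=1$.
\end{proof}

\begin{say}\label{wigner}
To estimate $E$ we use the Frobenius-Schur criterion for antiunitary symmetries, see \cite[Ch.~26]{Wig} or \cite[\S4]{RT}. Let $H$ be a finite group, $H_0$ a subgroup of index $2$ and $\tau$ an irreducible unitary representation of $H_0$. The criterion says that
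\[
\nu:=\frac1{|H_0|}\sum_{a\notin H_0}\tr\tau(a^2)\in\{0,1,-1\},
\]
and that for $\nu\neq0$ there are antiunitary operators $J_a$, $a\notin H_0$, such that for all $x\in H_0$
\[
J_{xa}=\tau(x)J_a,\qquad J_a\tau(x)J_a^{-1}=\tau(axa^{-1}),\qquad J_a^2=\nu\,\tau(a^2).
\]

Assume that $-1\in P$ until the end of this section. Let $\tilde F$ be the union of $F$ and of the odd elements. We take $H=\tilde F/\Lambda$ and $H_0=F/\Lambda$, in which $T$ embeds. For each $\tau$ set
\[
e=\dim\tau,\quad c=\sum_j\operatorname{rank}(\tau(z_j)-1),\quad u=\Phi-\frac ce,\quad\eta(\tau)=\frac u4\Bigl(u-\frac{2\nu}e\Bigr).
\]
The class functions $\psi$ and $p$ act in $\tau$ as the scalars $u$ and $\nu/e$. So by Plancherel's formula
\begin{equation}\label{planch}
E=\frac\alpha2p(1)+\sum_\tau\frac{e^2}{|H_0|}\,\eta(\tau),\qquad p(x)=\frac1{|H_0|}\sum_\tau\nu\operatorname{Re}\tr\tau(x).
\end{equation}
The weights $e^2/|H_0|$ add up to $1$. Note that $\eta(\tau)\geq-1/4e^2$, and that $\eta(\tau)\geq0$ if $u\nu\le0$. If $F$ is not abelian, neither is $H_0$, and the $\tau$ with $e=1$ have total weight at most $1/2$. Hence
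\begin{equation}\label{threequarters}
\max p\le3/4\quad\text{if $F$ is not abelian.}
\end{equation}
Since $\alpha\geq\Phi$, we also have
\begin{equation}\label{pointwise}
E\geq\frac14\sum_{x}\psi(x)\bigl(\psi(x)-2p(x)+2p(1)\bigr).
\end{equation}
\end{say}

\begin{lemma}\label{invol}
Suppose that there is an odd involution $w$.
\begin{enumerate}
\item[a)] If $\nu=-1$, then $e$ is even. If moreover $e=2$, then $\tau(wxw)$ is proportional to $\tau(x)$ for all $x\in F$, and $\tau(ww')$ is scalar for every odd involution $w'$.
\item[b)] We have $p(x)\le p(1)+\frac12$ for all $x$, and $E\geq-\frac18$.
\item[c)] If $z\in T$ is an involution, then $p(z)\le p(1)+\frac1{2M(z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) We have $J_w^2=-1$, so $e$ is even. On $\C^2$ the antiunitary operators with square $-1$ are all proportional, and they commute with $\operatorname{SU}(2)$. This gives the other claims.

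b) For $x\ne1$, by \eqref{planch} and a),
\[
p(x)-p(1)=\sum_\tau\frac{-\nu}{e}\cdot\frac{e\,(e-\operatorname{Re}\tr\tau(x))}{|H_0|}\le\frac12\sum_\tau\frac{e\,(e-\operatorname{Re}\tr\tau(x))}{|H_0|}=\frac12 .
\]
So each term of the sum in \eqref{pointwise} is at least $-\max\{0,p(x)-p(1)\}^2\geq-p(x)/2$.

c) We work in $H$ and may assume that $p(z)>0$. Then the centralizer $H_z$ contains odd elements. So $H$ acts on the $H_0$-class $X$ of $z$, and $H_z$ contains a proportion $1/M(z)$ of all odd elements. In particular an odd element has on average one fixed point in $X$.

If $H_z$ contains an odd involution, the proof of b) applies to $H_z$ and gives $M(z)(p(z)-p(1))\le\frac12$. Otherwise $w$ has no fixed point in $X$, so $|X|$ is even. An element $a$ with $a^2\in X$ has order $4$ and fixes the point $a^2$. By parity it fixes at least two points. Such elements therefore make up at most half of the odd ones, that is $M(z)p(z)\le\frac12$.
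\end{proof}

\begin{say}\label{two}
Two configurations need a closer look. In both $\alpha=\Phi$.

If $g_Y=1$ and $n=0$, then $L$ is a $P$-equivariant quotient of $H_1(Y,\ZZ)$. So $P$ contains no translation of $Y$. Thus $P$ is cyclic of order $2$, $4$ or $6$, we have $g'=0$, and $-1\in P$ has four fixed points on $Y$. They correspond to odd generators $w_1,\dots,w_4$ of the datum of $\tilde F$, and $w_j^2$ is the local monodromy at the $j$-th fixed point.

If $g_Y=0$ and $n=2$, then $L\cong\ZZ$, and $P=\{\pm1\}$ exchanges the two points with monodromy $h_1,h_2$. We number the generators so that $x_1,x_2$ are odd, $x_3$ has infinite order and the other $d$ lie in $T$. The $z_j$ consist of two elements for each of these $d$ generators, together with those among $x_1^2,x_2^2$ that are not trivial.
\end{say}

\begin{lemma}\label{few}
Suppose that one of the following holds:
\begin{enumerate}
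\item[(i)] $g_Y=1$, $n=0$ and $k\in\{1,2\}$;
\item[(ii)] $g_Y=0$, $n=2$, $d=1$ and $k=2$;
\item[(iii)] $g_Y=0$, $n=2$, $k=1$ and $F$ is not abelian.
\end{enumerate}
If $E<0$, there is $\tau$ with $\eta(\tau)\le E$, $e\geq2$, $c\geq2$ and $\det\tau(z_1\cdots z_k)=1$. In particular $E\geq-1/16$.

If moreover $k=1$, then either $e\geq4$ and $E\geq-1/64$, or $e=3$ and $E\geq-(\Phi-\frac23)/6$.
\end{lemma}
\begin{proof}
Let $T_0\subset T$ be the normal closure of the $z_j$. We claim that
\[
p(1)\geq(1-k/4)/|T_0| .
\]
In case (i), $\tilde F/T_0$ is a quotient of the group $\ZZ^2\rtimes\{\pm1\}$ of signature $(2,2,2,2)$. In this group the classes of the four generators are the four cosets of $2\ZZ^2$ outside $\ZZ^2$. At least $4-k$ of the $w_j$ are involutions. So a proportion at least $1-k/4$ of the odd cosets of $T_0$ in $H$ contains an involution, which proves the claim.

In cases (ii) and (iii), $G/T_0$ is infinite dihedral. Half of its odd elements are conjugate to $x_1$ and half to $x_2$. In case (ii) both $x_1$ and $x_2$ are involutions, so $p(1)\geq1/|T_0|$. In case (iii) we have $d=0$, and we may assume that $w=x_1$ is an involution and $z_1=x_2^2$. Then $F=\ip{x_3,wx_3w}=\ip{x_3,z_1}$. As $F$ is not abelian, $z_1$ is not central in $G$, so it does not commute with $w$. Thus $wT_0$ contains the two involutions $w$ and $z_1wz_1^{-1}$, and again $p(1)\geq1/|T_0|$.

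The $\tau$ with $c=0$ are those trivial on $T_0$. They have total weight $1/|T_0|$ and satisfy $\eta(\tau)\geq\Phi(\Phi-2)/4$. Together with $\frac\alpha2p(1)$ they contribute to \eqref{planch} at least $\Phi(\Phi-k/2)/4|T_0|\geq0$. So if $E<0$, some $\tau$ with $c>0$ has $\eta(\tau)\le E$. For this $\tau$ we have $u\nu>0$.

In case (i) the product $z_1\cdots z_k$ lies in $[F,F]$. In the other cases $h_2$ is conjugate to $h_1$ by an odd element, so $\det\tau(h_2)=\overline{\det\tau(h_1)}$ because $\nu\ne0$. In all cases $\det\tau(z_1\cdots z_k)=1$, and therefore $c\geq2$. If $e=1$, then $u<0$ and $\nu=-1$, against Lemma \ref{invol}. So $e\geq2$.

Let $k=1$. If $e=2$, then again $u<0$ and $\nu=-1$. In case (i) the group $\tilde F$ is generated by three odd involutions, and in case (iii) we have $F=\ip{x_3,wx_3w}$. By Lemma \ref{invol} a) the image of $\tau$ would be abelian, which is absurd. If $e=3$, then $\nu=1$ and $0<u\le\Phi-\frac23$, so $\eta(\tau)\geq-u/6\geq-(\Phi-\frac23)/6$. If $e\ge4$, then $\eta(\tau)\geq-1/64$.
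\end{proof}

\section{The case $g_Y\geq1$}\label{sec-pos}

Here $\beta\le\mu$. By Lemma \ref{easy} we may assume that $E<0$. So $-1\in P$ and $k\geq1$. Lemma \ref{normI} reads
\begin{equation}\label{Ipos}
12\bigl(\nm{I'}^2+\nm{I''}^2\bigr)\le(\alpha-2g_Y+2)\min\{\alpha-2g_Y+2,\,2\lambda\}.
\end{equation}

\begin{prop}
If $g_Y\geq1$ and $d\le1$, then \eqref{target} holds.
\end{prop}
\begin{proof}
If $g_Y\geq2$, then $\alpha\geq2$ and $W\geq\alpha^2/4-(\alpha-2)^2/12-1/4\geq\alpha^2/6$. If $g_Y=1$ and $n\geq2$, then $\alpha\geq2$ and $W\geq\alpha^2/6-1/4\geq\alpha^2/12$. In both cases \eqref{enough} holds.

Let $g_Y=1$ and $n=0$. By \eqref{Ione}, $W\geq\Phi(\Phi+k)/12+E$. If $d=1$ and $|P|>2$, then $Y\to\PP^1$ is unramified over one of the four branch points, so $k\geq|P|$. Since $|P|\le6$, the right hand side of \eqref{target} is in all cases at most $\max\{k,2\}\Phi/24$.

For $k\geq3$ we have $W-k\Phi/24\geq\Phi(2\Phi+k)/24-1/4>0$. For $k=2$, Lemma \ref{few} gives $W-\Phi/12\geq1/6-1/16$. For $k=1$ it gives
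\[
W-\frac\Phi{12}\geq\frac{\Phi^2}{12}-\max\Bigl\{\frac1{64},\frac16\Bigl(\Phi-\frac23\Bigr)\Bigr\}>0 .\qedhere
\]
\end{proof}

\begin{prop}
If $g_Y\geq1$ and $d\geq2$, then \eqref{target} holds.
\end{prop}
\begin{proof}
Suppose first that $g'=0$ and all $m_i\in\{2,3\}$. We show that every term in \eqref{pointwise} is nonnegative, contrary to $E<0$. Let $\psi(x)>0$ and $p(x)>0$. If $x$ has order $3$, then $a\mapsto ax$ injects its square roots into those of $1$, so $p(x)\le p(1)$. Otherwise $x$ is conjugate in $G$ to an involution $x_i$. If it has $M_G$ conjugates in $G$, then $\psi(x)\geq|P|/2M_G$ and $p(x)\le1/M_G$. This settles the case $|P|\geq4$. If $|P|=2$, one of the generators is an odd involution, and $M_G=M(x)$ because $x$ commutes with an odd element. So Lemma \ref{invol} c) applies.

Hence $g'>0$ or some $m_i\geq4$, and so $\delta\geq1/4$. We must prove \eqref{slack}. By \eqref{Ipos},
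\[
12\Sigma\geq\lambda(\alpha+4g_Y-4),\qquad\text{where}\quad\alpha=\lambda+|P|(d-1)/2 .
\]
This gives $\Sigma\geq1/4\geq-E$ in the following cases:
\begin{itemize}
\item $|P|\geq4$, since $\lambda\geq1$ and $\alpha\geq3$;
\item $g_Y\geq2$, since $\lambda\geq1/2$ and $\alpha\geq2$;
\item $n\geq2$ and $k\geq2$, since $\lambda\geq1$ and $\alpha\geq3$;
\item $n\geq2$ and $k=1$, since the point with monodromy $z_1$ is fixed by $P$, so some finite $m_i$ is at least $4$, $\lambda\geq3/2$ and $\alpha\geq5/2$.
\end{itemize}

There remains the case $|P|=2$, $g_Y=1$, $n=0$. Let $k_0$ be the number of fixed points of $P$ with nontrivial monodromy. Then $\lambda=\sum(1-2/m_i)=(y+k_0)/2$ and $\Phi=\lambda+d-1\geq3/2$. By \eqref{Ione},
\[
12\Sigma\geq\Phi(3\lambda-y)=\Phi(\lambda+k_0).
\]
If $k_0=4$, this exceeds $3$. Otherwise there is an odd involution, so $E\geq-1/8$, and it is enough that $\Phi(\lambda+k_0)\geq3/2$. Now $\lambda=1/2$ or $\lambda\geq3/5$. So this can fail only if $k_0=0$ and either $d=2$, or $d=3$ and $\lambda=1/2$.

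In the first case $k=2$, and $\Sigma\geq1/16\geq-E$ by Lemma \ref{few}. In the second case the $b_j$ are $2,2,4,4$. Then $\nm{I'}^2\le1/8$ by the first part of Lemma \ref{normI}, so $\Sigma\geq5/16-1/8>1/8$.
\end{proof}

\section{The case $g_Y=0$}\label{sec-rat}

Now $g'=0$, $n\geq2$, $\alpha=n-2+\Phi$ and $d\le n+k-3$. The four propositions of this section cover all cases and complete the proof of Theorem \ref{goal}.

\begin{prop}
If $g_Y=0$ and $d\geq2$, then \eqref{target} holds.
\end{prop}
\begin{proof}
A point of $Y$ over the $i$-th branch point contributes $q_i(1-2/m_i)\geq\max\{0,1-2q_i/m_i\}$ to $2\lambda$. So $2\lambda\geq n+y$, and by \eqref{Ione} and \eqref{Itwo}
\[
24\Sigma\geq3(n-2+\Phi)(n+y)-2\Phi y-2S\geq3n(n-2+\Phi)-2S .
\]
If $-1\notin P$, this is at least $n^2-2n-4+3n\Phi$. That number is nonnegative, because $n\geq4$ or $k\geq2$. As $E\geq0$, \eqref{slack} holds. If $-1\in P$, then $n$ is even and $24\Sigma\geq2n^2-6n+3n\Phi$. This is at least $8$ for $n\geq4$. It is also at least $8$ for $n=2$, since then $k\geq2d\geq4$ by \ref{two}. So $\Sigma>1/4\geq-E$.
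\end{proof}

\begin{prop}
If $g_Y=0$, $d\le1$ and $n\geq3$, then \eqref{target} holds.
\end{prop}
\begin{proof}
By \eqref{Ione} and \eqref{Itwo}, $12W\geq3\alpha^2-\Phi^2-S+12E$. Hence
\[
12W-\alpha^2\geq2(n-2)^2-S+4(n-2)\Phi+12E .
\]
By \eqref{Ecrude} we have $12E\geq-6\Phi$, and $E\geq0$ if $n=3$. So \eqref{enough} holds if $n\geq5$, if $n=4$ and $S\le8$, and if $n=S=3$ and $k\geq1$.

The only other values of $(n,S)$ are $(4,10)$ and $(3,5)$. For these, all the $v_j$ but one lie on a ray. So $L\cong\ZZ$ and $-1\notin P$, whence $P=\{1\}$ and $d=n+k-3$. If $n=4$, then $k=0$ and $W\geq1/6>\alpha/24$. If $n=3$ and $k=1$, then $12W\geq2\Phi^2+6\Phi-2\geq3/2$, so again $W>\alpha/24$.

We are left with $n=3$ and $k=0$. Here $d=0$, $\alpha=1$ and $|P|\le6$, and we need $12W\geq|P|/14$. By (N1) the group $F$ is not abelian. Any two of the $h_j$ generate it, so none is central and $\omega(h_j)\le5/8$. If $S=3$, then $12W\geq3-15/8>6/14$.

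Let $S=5$, with $v_1,v_2$ positively proportional. Then $P=\{1\}$, and the scalar products of $I_{h_3}$ with $I_{h_1}$ and $I_{h_2}$ are at most $0$. Suppose that $h_1$ and $h_2$ are not conjugate. By \eqref{cross}, $12\ip{I_{h_1},I_{h_2}}$ is at most $1/2$ if $v_1\neq v_2$, and at most $1-6/\pi^2<1/2$ if $v_1=v_2$. Hence $12W\geq3-15/8-1>1/14$. If $h_1$ and $h_2$ are conjugate, no subgroup of index $2$ contains $h_1$. So $M(h_1)\geq3$, $\omega(h_1)\le1/2$ and $12W\geq3-2-5/8>1/14$.
\end{proof}

For $n=2$ we have $\alpha=\Phi$, $|P|\le2$ and $v_2=-v_1$. So \eqref{cross} gives
\begin{equation}\label{ntwo}
12\nm{I''}^2\le\omega(h_1)+\omega(h_2).
\end{equation}

\begin{prop}
If $g_Y=0$, $d\le1$, $n=2$ and $k\geq2$, then \eqref{target} holds.
\end{prop}
\begin{proof}
By \eqref{Ione}, $W\geq\Phi(\Phi+k)/12-\nm{I''}^2+E$. If $P=\{1\}$, then $W\geq\Phi/4-1/6\geq\Phi/12$, which is enough. Let $|P|=2$. If $k\geq3$, then $W-\Phi/12\geq\Phi(\Phi+2)/12-1/6-1/4>0$, which is also enough.

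So let $k=2$. Then $F=\ip{h_1,h_2,z_1}$, and $h_1,h_2$ are conjugate in $G$. If $F$ is not abelian, they are not central and $\nm{I''}^2\le5/48$. If $F$ is abelian, we use $\nm{I''}^2\le1/6$.

For $d=1$, Lemma \ref{few} gives $E\geq-1/16$, and $E\geq0$ if $F$ is abelian. In both cases $W-\Phi/12\geq1/6-\nm{I''}^2+E\geq0$.

For $d=0$ we have $z_j=x_j^2$, and it suffices to show that
\[
\nm{I''}^2-E\le B(\Phi):=\frac{\Phi(\Phi+2)}{12}-\frac\Phi{84}.
\]
Suppose that some $b_j>2$. Then $B(\Phi)\geq B(7/6)=127/432>7/24$. If $F$ is not abelian, \eqref{Ecrude} and \eqref{threequarters} bound the left hand side by $5/48+3/16=7/24$. If $F$ is abelian, $z_j$ is central in $G$. So $p$ is invariant under multiplication by $z_j^2\neq1$, $\max p\le1/2$, and the left hand side is at most $1/6+1/8=7/24$.

Suppose finally that $b_1=b_2=2$, so that $\psi=\frac12(\kappa_{z_1}+\kappa_{z_2})$. By (N2) we may assume that $z_2$ is not central in $G$, hence $M(z_2)\geq2$. Then $F$ is not abelian. As $B(1)=5/21>5/48+1/8$, it is enough to check that $E\geq-1/8$. If $z_1,z_2$ are conjugate, then $E\geq\frac1{4M(z_2)}-\frac1{2M(z_2)}\geq-\frac18$. If they are not conjugate and $M(z_1)\geq2$, then $\psi\le1/4$ and $E\geq-1/8$. If $M(z_1)=1$, then by \eqref{threequarters}
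\[
E\geq\frac1{16}+\frac1{16M(z_2)}-\frac12\Bigl(\frac34\cdot\frac12+\frac14\cdot\frac1{2M(z_2)}\Bigr)=-\frac18 .\qedhere
\]
\end{proof}

Since $\alpha>0$, the case $n=2$, $k=0$ does not occur. One case is left.

\begin{prop}
If $g_Y=0$, $n=2$ and $k=1$, then \eqref{target} holds.
\end{prop}
\begin{proof}
Here $d=0$ and we need $W\geq|P|\Phi/168$. Write $z=z_1$ and $b=b_1$. We have $h_1h_2z=1$, and any two of these elements generate $F$. By (N1) $F$ is not abelian, so none of them is central. The centre is the intersection of the centralizers of $h_1$ and $h_2$. Hence the degree $e$ of any irreducible representation of a finite quotient of $F$ satisfies
\begin{equation}\label{degree}
e^2\le|F/Z|\le M(h_1)M(h_2).
\end{equation}
We write $h$ for either $h_1$ or $h_2$, and use the notation $o,K,l$ of Lemma \ref{omega}. If $|P|=2$, the numbers $M(h),o,l,\omega(h)$ are the same for both choices. If $E<0$, then $|P|=2$, and we let $\tau$ be the representation given by Lemma \ref{few}.

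\smallskip\emph{Step 1: $b\geq3$.} Set $B=\Phi^2/4-\nm{I'}^2-\Phi/84$. It suffices to show that $\nm{I''}^2-E\le B$. By \eqref{Ione},
\begin{equation}\label{B}
B\geq\frac{\Phi(\Phi+1)}{12}-\frac\Phi{84}\geq\frac1{12}+\frac16\Bigl(\Phi-\frac23\Bigr),
\end{equation}
where the last inequality holds because $\Phi^2-\frac87\Phi+\frac13$ has no real root. Since $M(z)\geq2$, we have $\nm{I'}^2\le1/108$ for $b=3$ and $\nm{I'}^2\le1/64$ for $b=4$. Using the first inequality of \eqref{B} for $b\geq5$, we obtain
\[
B>0.093\quad\text{if }b=3,\qquad B>0.11\quad\text{if }b\geq4 .
\]
Suppose that $E\geq0$. For $b\geq4$ we use $\nm{I''}^2\le5/48<0.11$. For $b=3$ every subgroup of index $2$ contains $z$, and so it does not contain $h$. Thus $M(h)\geq3$ and $\nm{I''}^2\le1/12<0.093$.

Suppose that $E<0$. By \eqref{degree}, $M(h)\geq e\geq3$. If $e=3$, then $\nm{I''}^2-E\le\frac1{12}+\frac16(\Phi-\frac23)\le B$. If $e\geq4$, then \eqref{om} and \eqref{ntwo} give $\nm{I''}^2-E\le\frac16\bigl(\frac12-\frac1{2\pi^2}\bigr)+\frac1{64}<0.091$.

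\smallskip\emph{Step 2: if $b=2$, then $o\geq3$ and $M(h)\geq4$.} Now $K=\ip{h,zhz}$ is the normal closure of $h$. Let $h'$ be the other one of $h_1,h_2$, with normal closure $K'$. If $K$ were abelian, it would have index $2$ and contain $Z$. It would define a cover of genus $0$ with local monodromies $h$, $zhz$, $h'^2$, against (N1). So $K$ is not abelian, and neither is $K'$. In particular $M(h)\geq3$.

If $o=2$, then $F/Z$ is generated by the involutions $h$ and $z$. So the abelian subgroup $\ip{h'}Z$ has index at most $2$ and contains $K'$, which is impossible. If $M(h)=3$, each conjugate of $h$ acts on the class of $h$ nontrivially and fixes itself, so it transposes the other two. Then $h^2$ centralizes $K$, and $K$ is transitive on the class. Thus $F$ is generated by $K$ and the centralizer of $h$. It follows that $h^2$ is central, which was just excluded.

\smallskip\emph{Step 3: $b=2$ and $P=\{1\}$.} For $b=2$ we have $I'=0$ and $W=\frac1{16}-\nm{I''}^2+E$. Since $l\geq2$, $l\mid o$ and $o\geq3$, we have $\frac1{6l^2}+\frac1{2o^2}\le\frac2{27}$. So by \eqref{om}
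\begin{equation}\label{eleven}
\omega(h)\le\frac{11}{27}-\frac6{\pi^2}\Bigl(\frac13-\frac1{M(h)}\Bigr)\le\frac{11}{27}-\frac1{2\pi^2}<\frac5{14}.
\end{equation}
If $P=\{1\}$, this yields $W\geq\frac1{16}-\frac5{84}=\frac1{336}$, as required.

\smallskip\emph{Step 4: $b=2$, $|P|=2$ and $E\geq0$.} We show that $\nm{I''}^2\le1/18$, which gives $W\geq1/144>1/168$. If $M(h)\geq5$, then $\omega(h)<1/3$ by \eqref{eleven}. If $M(h)=4$, then $4o\le|F/Z|\le16$, so $o$ is $3$ or $4$. Note that $M(h^j)=4$ for $j$ prime to $o$. For $o=3$ this gives $\omega(h)=\frac19+\frac89\cdot\frac14=\frac13$.

For $o=4$ it gives $\omega(h)\le\frac1{16}+\frac3{16}\cdot\frac12+\frac34\cdot\frac14=\frac{11}{32}$, and $|F/Z|=16$. We claim that $\zeta=h_1^4h_2^4\in T\cap Z$ satisfies $\zeta^2=1$. Let $\sigma$ be an irreducible representation of $F/\Lambda$. Its degree $e$ divides $16$ and is at most $4$, and $\sigma(\zeta)$ is a scalar with $\sigma(\zeta)^e=\det\sigma(z)^4=1$. So only $e=4$ needs an argument. In that case $e^2=|F/Z|$, so the character of $\sigma$ vanishes outside $Z$. Thus $\sigma(h)$ has characteristic polynomial $X^4-\sigma(h^4)$, and $\sigma(\zeta)=\det\sigma(h_1h_2)=\pm1$. This proves the claim. So $h_1^8=h_2^{-8}$, and $12\ip{I_{h_1},I_{h_2}}\le-1/64$ by \eqref{cross}. Therefore $\nm{I''}^2\le\frac16\bigl(\frac{11}{32}-\frac1{64}\bigr)<\frac1{18}$.

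\smallskip\emph{Step 5: $b=2$ and $E<0$.} Since $\Phi=1/2$, Lemma \ref{few} gives $e\geq4$. The involution $\tau(z)$ is not scalar and has determinant $1$. So $e=4$ would give $c=2$, $u=0$ and $\eta(\tau)=0$, which is impossible. Hence $e\geq5$ and $E\geq-1/100$. As $|F/Z|$ is even, \eqref{degree} gives $|F/Z|\geq26$ and $M(h)\geq6$. Moreover $o\geq4$, because the triangle group $(2,3,3)$ has order $12$.

Suppose that $l=2$. Then $K$ and $K'$ have index $2$. The conjugates of $h^2$ and $h'^2$ lie in $K\cap K'$ and are central in it. So they generate an abelian normal subgroup. Its index is at most $4$, the order of the triangle group $(2,2,2)$. This contradicts $e\geq5$.

So $l\geq3$, $l\mid o$ and $o\geq4$, whence $\frac1{6l^2}+\frac1{2o^2}\le\frac1{24}$. By \eqref{om}, $\omega(h)\le\frac38-\frac1{\pi^2}<0.274$. We conclude that
\[
W\geq\frac1{16}-\frac{0.274}6-\frac1{100}>\frac1{168}.\qedhere
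\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} C.~Champetier, V.~Guirardel, \emph{Limit groups as limits of free groups}, Israel J. Math. 146 (2005).

\bibitem{Chen} J.~Chen, \emph{On the Coleman-Oort conjecture}, arXiv:2612.29287.

\bibitem{CGP} D.~Conti, A.~Ghigi, R.~Pignatelli, \emph{Some evidence for the Coleman-Oort conjecture}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 116 (2022).

\bibitem{FK} H.~M.~Farkas, I.~Kra, \emph{Riemann surfaces}, 2nd ed., Springer, 1992.

\bibitem{FGP} P.~Frediani, A.~Ghigi, M.~Penegini, \emph{Shimura varieties in the Torelli locus via Galois coverings}, Int. Math. Res. Not. (2015), arXiv:1402.0973.

\bibitem{FGS} P.~Frediani, A.~Ghigi, I.~Spelta, \emph{Infinitely many Shimura varieties in the Jacobian locus for $g\le4$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).

\bibitem{FPP} P.~Frediani, M.~Penegini, P.~Porru, \emph{Shimura varieties in the Torelli locus via Galois coverings of elliptic curves}, Geom. Dedicata 181 (2016).

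\bibitem{MZ} A.~Mohajer, K.~Zuo, \emph{On Shimura subvarieties generated by families of abelian covers of $\PP^1$}, J. Pure Appl. Algebra 222 (2018).

\bibitem{Moonen} B.~Moonen, \emph{Special subvarieties arising from families of cyclic covers of the projective line}, Doc. Math. 15 (2010).

\bibitem{MO} B.~Moonen, F.~Oort, \emph{The Torelli locus and special subvarieties}, Handbook of moduli, Vol.~II, International Press, 2013.

\bibitem{MP} N.~M\"uller, R.~Pink, \emph{Hyperelliptic curves with many automorphisms}, arXiv:1711.06599.

\bibitem{Neu} P.~M.~Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. 21 (1989).

\bibitem{OS} A.~Obus, T.~Shaska, \emph{Superelliptic curves with many automorphisms and CM Jacobians}, arXiv:2006.12685.

\bibitem{Rob} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{RT} D.~Rumynin, J.~Taylor, \emph{Real representations of $C_2$-graded groups: the antilinear theory}, arXiv:2006.09765.

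\bibitem{Streit} M.~Streit, \emph{Period matrices and representation theory}, Abh. Math. Sem. Univ. Hamburg 71 (2001).

\bibitem{Wig} E.~P.~Wigner, \emph{Group theory and its application to the quantum mechanics of atomic spectra}, Academic Press, 1959.

\end{thebibliography}

\end{document}
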